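\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{Can neutrino anarchy be unbiased?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The preference of neutrino anarchy for large mixing is usually derived from the $U(3)$ Haar measure, and it has been attributed to the way this measure counts unphysical phases. We study all ensembles of complex $3\times3$ mass matrices that are invariant under real flavour rotations, however the phases are treated. In each of them, the solar and atmospheric angles fall in windows centred on maximal mixing at least as often as two independent flat angles. They do so strictly more often if Dirac $CP$ violation has non-zero probability. We find all possible distributions of $\sin^22\theta_{12}$ and give sharp two-sided bounds for the other two angles. The bias is of limited help with the data: the largest probability that any such ensemble assigns to a region around the measured angles lies between $2.53\%$ and $2.61\%$.
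\end{abstract}

\noindent{\bf 1. Introduction.}
Refs.~\cite{HMW,HM,dGM} developed the proposal that lepton mixing is a typical outcome of a random neutrino mass matrix $M_\nu$. If the ensemble is invariant under all unitary changes of flavour basis, the mixing matrix $U$ follows the Haar measure of $U(3)$ \cite{HM}. The solar and atmospheric angles then have density $\sin2\theta$, which is largest at maximal mixing.

Espinosa \cite{E} objected that this factor measures volume along unphysical phases. He fixed those phases, kept invariance under real rotations, and obtained a family of measures containing undetermined functions. He concluded that basis independence gives no bias towards large mixing. For two members of the family he found probabilities of $4.8\%$ and $6.8\%$ for angles resembling the observed ones.

Later work has mostly kept the Haar measure. It fits the data acceptably \cite{dGM2}, it has been supplemented by a measure for the masses \cite{LM}, and it remains the benchmark in recent model studies \cite{recent}. The objection has stayed open, however. Ref.~\cite{BKK} considers it valid unless the phases have a meaning in the underlying theory, and ref.~\cite{GGPT} exhibits several inequivalent natural measures on the physical parameters. These papers all work with particular measures. We know of no determination of what rotation invariance alone implies for complex $M_\nu$.

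In this letter we assume only that invariance, which both sides accept. Let
\[
F(x)=\frac2\pi\arcsin[\min(x,1)] .
\]
This is the probability that $|\cos2\theta|\le x$ when $\theta$ is flat in $[0,\pi/2]$, the unbiased case of ref.~\cite{E}. Section~2 proves that every rotation-invariant ensemble obeys
\begin{equation}
P\big(|\cos2\theta_{12}|\le x,\ |\cos2\theta_{23}|\le y\big)\ \ge\ F(x)F(y).
\label{main}
\end{equation}
For $0<x<1$ and $0<y\le1$ the inequality is strict, unless $U$ is almost surely real up to the phases of its columns. The absence of bias claimed in ref.~\cite{E} therefore requires a vanishing Jarlskog invariant $J$. Section~3 strengthens the other conclusion of that paper, replacing its two estimates by the exact maximum over all ensembles. An integral identity is proved in the Appendix.

\medskip
\noindent{\bf 2. Mixing angles allowed by rotation invariance.}
We take the charged leptons diagonal and label the columns of $U$ by the neutrino masses, assumed non-degenerate. The angles lie in $[0,\pi/2]$ and are defined by
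\[
\sin\theta_{13}=|U_{e3}|,\qquad \tan\theta_{12}=|U_{e2}/U_{e1}|,\qquad \tan\theta_{23}=|U_{\mu3}/U_{\tau3}| .
\]
We call an ensemble {\it rotation invariant} if, for each fixed $O\in SO(3)$, the moduli of the entries of $OU$ have the same joint distribution as those of $U$. This holds for Majorana, see-saw or Dirac matrices whose distribution is unchanged by real rotations of the left-handed neutrinos, and it survives any cut on the masses. The $SO(3)$ and $U(3)$ Haar measures are examples, as are the normalizable measures of ref.~\cite{E}.

Averaging over $O$, we may replace $U$ by $OU_0$, where $O$ is uniform in $SO(3)$ and $U_0$ is an independent copy of $U$. Conversely, each fixed $U_0$ defines a rotation-invariant ensemble $OU_0$, which we call an {\it orbit}. It is therefore enough to bound probabilities on orbits. The same reduction is used for eigenvectors in the orthogonal--unitary crossover of random matrix theory \cite{cross}. Averages are denoted by $\av{\cdots}$.

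\medskip
\noindent{\bf 2.1 Complex $2\times2$ $M_\nu$}

Let a non-zero complex vector $v=(v_1,v_2)$ be rotated by a uniform angle, and put $\tan\theta=|v_1/v_2|$. The traceless part of the real symmetric matrix ${\rm Re}\,vv^\dagger$ turns through twice that angle. Hence
\begin{equation}
\cos2\theta=r\cos\psi,\qquad r=\frac{|v_1^2+v_2^2|}{|v|^2},\qquad
\sqrt{1-r^2}=\frac{2|{\rm Im}\,v_1v_2^*|}{|v|^2},
\label{two}
\end{equation}
where $r$ is invariant and $\psi$ is uniform. Taking for $v$ a column of $U$ gives
\[
P(|\cos2\theta|\le x)=\av{F(x/r)}\ge F(x).
\]
For $0<x<1$, equality requires $r=1$ almost surely, that is, a column which is real up to a phase.

The gauge choice of ref.~\cite{E} imposes exactly this condition. Rephasing the rows of a matrix leaves its observables unchanged, but does not commute with rotations. Fixing the phases and then imposing rotation invariance thus selects a special ensemble. Nor is it paradoxical to prefer $\theta=\pi/4$ in every rotated basis: the vector $(1,i)/\sqrt2$ is maximally mixed in all of them.

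\medskip
\noindent{\bf 2.2 Complex $3\times3$ $M_\nu$: the orbits}

Choose the phase of the third column $u_3$ of $U_0$ so that $\sigma\equiv u_3^Tu_3\ge0$. Its real and imaginary parts are then orthogonal, and a rotation brings $U_0$ to the form
\begin{equation}
U_0=\begin{pmatrix}0&c&is\\0&is&c\\1&0&0\end{pmatrix}
\begin{pmatrix}W&0\\0&1\end{pmatrix},\qquad W\in U(2).
\end{equation}
Here $c\ge s\ge0$, $c^2+s^2=1$ and $\sigma=c^2-s^2$. We write $k=c^2s^2$ and define a unit vector $a$ by
\[
W\,{\rm diag}(1,-1)\,W^\dagger=\begin{pmatrix}a_3&a_1+ia_2\\a_1-ia_2&-a_3\end{pmatrix}.
\]
All $\sigma\in[0,1]$ and all unit vectors $a$ occur. The matrix $U_0$ is real up to column phases if and only if $s=0$ and $a_2=0$.

The first row $n$ of $O$ is uniform on the unit sphere, and $(U_{e1},U_{e2})=(n_3,\,cn_1+isn_2)W$. Therefore
\begin{gather}
w\equiv\sin^2\theta_{13}=s^2n_1^2+c^2n_2^2,\qquad \cos2\theta_{12}=a\cdot B,\nonumber\\
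B=\frac{(2cn_1n_3,\ 2sn_2n_3,\ n_3^2-c^2n_1^2-s^2n_2^2)}{1-w},\qquad |B|=1 .
\label{B}
\end{gather}
In polar coordinates about the third axis,
\begin{equation}
w=(1-u^2)(1-m),\qquad m=\tfrac12(1-\sigma\cos\alpha),
\label{polar}
\end{equation}
where $u=|n_3|\in[0,1]$ and the angle $\alpha$ are independent and uniform.

The three-flavour gauge condition of ref.~\cite{E} makes $u_3$ real, so it retains only the orbits with $s=0$. On them $B$ is uniform on the great circle $B_2=0$, and
\begin{equation}
\cos2\theta_{12}=\sqrt{1-a_2^2}\,\cos\psi
\label{szero}
\end{equation}
with $\psi$ uniform. The second column satisfies ${\rm Re}\,u_2\times{\rm Im}\,u_2=\pm a_2u_3/2$. This gives $|J|=|a_2U_{e3}U_{\mu3}U_{\tau3}|/2$, or equivalently $|a_2|=\sin2\theta_{12}|\sin\delta|$. Since $\av{n_1^2n_2^2n_3^2}=1/105$, the whole gauge-fixed family obeys
\begin{equation}
\av{\sin^22\theta_{12}}=\tfrac12+\tfrac12\av{a_2^2}=\tfrac12+210\av{J^2}.
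\end{equation}
A flat solar angle is thus incompatible with $J\ne0$ already in this family. (The choice ${\cal G}=1$ in ref.~\cite{E} looks flat, but it contains $d\delta/\sin\delta$ and cannot be normalized.) We now turn to general $s$.

\medskip
\noindent{\bf 2.3 The atmospheric angle}

At fixed $n$, the rest of $O$ is a uniform rotation in the $\mu\tau$ plane. Applying (\ref{two}) to $(U_{\mu3},U_{\tau3})$ gives
\begin{equation}
P\big(|\cos2\theta_{23}|\le y\,\big|\,n\big)=F(y/r),\quad
r=\frac{|\sigma-U_{e3}^2|}{1-w},\quad \sqrt{1-r^2}=\frac{2cs\,u}{1-w}.
\label{cond}
\end{equation}
We claim that every rotation-invariant ensemble satisfies
\begin{equation}
F(y)\le P(|\cos2\theta_{23}|\le y)\le\int_0^1F\Big(y\,\frac{1+u^2}{1-u^2}\Big)du .
\label{atm}
\end{equation}
The lower bound follows from $r\le1$ and is attained at $s=0$. The upper bound is attained at $\sigma=0$, where $r=(1-u^2)/(1+u^2)$. In particular $\av{\sin^22\theta_{23}}$ ranges over $[1/2,\pi/4]$, while the Haar value is $2/3$.

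Since $F(y/r)$ is non-increasing in $r$, the upper bound follows if we show, for $s>0$ and $0<x<1$, that
\[
P(r\le x)\le1-u_0,\qquad u_0=\sqrt{(1-x)/(1+x)} .
\]
(The geometry is that of the apparent shape of a randomly oriented elliptical disc \cite{BdV}.) Put $h=\sqrt{1-x^2}$. By (\ref{polar}) and (\ref{cond}), $r\le x$ means
\[
(1-m)u^2-2(cs/h)u+m\le0 .
\]
The roots are $u_\pm=(cs/h\pm\sqrt D)/(1-m)$, with $D=k/h^2-m(1-m)$.

If $x\ge\sigma$, the inequality holds at $u=1$, so $P(r\le x)=1-\av{u_-}$. From $m(1-m)\ge k$ we get $D\le kx^2/h^2$, and hence
\[
u_-=\frac{m}{cs/h+\sqrt D}\ge\frac{mu_0}{cs}\ge2mu_0 .
\]
The claim follows because $\av m=1/2$.

If $x<\sigma$, the inequality fails at both $u=0$ and $u=1$. Solutions in $[0,1]$ then require $u_+u_-=m/(1-m)<1$. This means $\cos\alpha>0$, which has probability $1/2$. Moreover,
\[
4D=(1-\sigma^2)x^2/h^2-\sigma^2\sin^2\alpha\le x^2\cos^2\alpha ,
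\]
so real roots satisfy $u_+-u_-\le2x\cos\alpha/(1+\sigma\cos\alpha)\le2x/(1+x)$. Thus $P(r\le x)\le x/(1+x)\le1-u_0$, which completes the proof of (\ref{atm}).

\medskip
\noindent{\bf 2.4 The solar angle}

The solar angle compares two entries of a row. Flavour rotations do not mix these entries, so the argument of section~2.1 does not apply. Its conclusion nevertheless holds:

\smallskip
{\it A distribution of $|\cos2\theta_{12}|$ arises from a rotation-invariant ensemble if and only if it is the distribution of $\rho|\cos\psi|$, with $\psi$ uniform and $\rho\in[0,1]$ an independent random variable. One has $\rho=1$ almost surely if and only if $U$ is almost surely real up to column phases.}
\smallskip

Eq.~(\ref{szero}) settles the orbits with $s=0$ and shows that every distribution of $\rho$ occurs. For $s>0$ we prove that $\pm B$, with a random sign, is a mixture of uniform distributions on great circles. Such mixtures are the intersection bodies of convex geometry \cite{IB}, and the logarithmic kernel used below is a known way of inverting the great-circle transform \cite{Rubin}. What has to be shown is that the inverse is positive for the vector (\ref{B}).

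For $\xi\in\mathbb R^3\setminus\{0\}$ define $\varphi(\xi)=\av{\log|\xi\cdot B|}$. We have $(1-w)\,\xi\cdot B=n^TAn$, with the traceless matrix
\[
A=\begin{pmatrix}-c^2\xi_3&0&c\xi_1\\0&-s^2\xi_3&s\xi_2\\c\xi_1&s\xi_2&\xi_3\end{pmatrix}.
\]
Writing $\Lambda={\rm diag}(c^2,s^2,1-k)$, its invariants are
\[
E\equiv\tfrac12{\rm Tr}A^2=\xi^T\Lambda\xi>0,\qquad K\equiv\det A=k\,\xi_3|\xi|^2 .
\]
The Appendix constructs a bounded positive random variable $Z$, not depending on $A$, such that
\begin{equation}
\varphi={\rm const}+\tfrac13\av{\log N_Z},\qquad N_Z=E^{3/2}+Z|K|,\qquad \av{Z^2}=6 .
\label{rep}
\end{equation}

We first show that $\Delta\varphi>0$ for $\xi_3\ne0$. By symmetry and scaling it suffices to consider $|\xi|=1$ and $\tau\equiv\xi_3>0$. Put $R=E^{3/2}$ and $E'=|\Lambda\xi|^2$. Then
\begin{align*}
\nabla R&=3E^{1/2}\Lambda\xi, & \Delta R&=3(2-k)E^{1/2}+3E'E^{-1/2},\\
\nabla K&=k[(0,0,1)+2\tau\xi], & \Delta K&=10k\tau .
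\end{align*}
Write $c^2\xi_1^2+s^2\xi_2^2=(1-\tau^2)b$, with $s^2\le b\le c^2$, so that
\[
E=(1-\tau^2)b+(1-k)\tau^2,\qquad E'=(1-\tau^2)(b-k)+(1-k)^2\tau^2 .
\]
Substitution gives $N_Z\Delta N_Z-|\nabla N_Z|^2=\gamma_0+\gamma_1Z+\gamma_2Z^2$, where
\begin{align*}
\gamma_0&=3E[(2-k)E-2E']=3kE\,[(1-\tau^2)(2-b)+(1-k)\tau^2],\\
\gamma_1&=k\tau E^{-1/2}(3E'-2E^2+3kE),\\
\gamma_2&=k^2(2\tau^2-1).
\end{align*}
Since $b(2-b)>2b(1-b)\ge2k$, we have $\gamma_0>6k^2(1-\tau^2)^2$. The Cauchy--Schwarz inequality $E'\ge E^2$ gives $\gamma_1>0$. Finally, $\gamma_2\ge-k^2(1-\tau^2)^2$. Therefore
\begin{equation}
3\Delta\varphi>k^2(1-\tau^2)^2\av{\frac{6-Z^2}{N_Z^2}}\ge0 .
\end{equation}
For the last step, $N_Z$ increases with $Z$, so $(6-Z^2)(N_Z^{-2}-N_{\sqrt6}^{-2})\ge0$, while $\av{6-Z^2}=0$.

Across the plane $\xi_3=0$, the function $\varphi$ is continuous and $\partial_3\varphi$ jumps upwards because of $|K|$. This adds a positive surface term to $\Delta\varphi$. Now $\varphi(\xi)=\log|\xi|+\varphi(\xi/|\xi|)$, so on the unit sphere $\Delta\varphi=1+\Delta_S\varphi$, with $\Delta_S$ the spherical Laplacian. It follows that
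\begin{equation}
d\nu=(1+\Delta_S\varphi)\,\frac{d\Omega}{4\pi}
\end{equation}
is an even probability measure, with strictly positive density off the equator.

Draw a pole $p$ from $\nu$, and then draw $B'$ uniformly on the great circle orthogonal to $p$. At fixed $p$, the average of $\log|\xi\cdot B'|$ is $\log(|\xi\times p|/2)$. This is the potential of a line charge, so
\begin{equation}
1+\Delta_S\log|\xi\times p|=2\pi(\delta_p+\delta_{-p}).
\label{line}
\end{equation}
Averaging over $p$ shows that $\av{\log|\xi\cdot B'|}$ and $\varphi$ have the same spherical Laplacian.

The kernel $\log|\xi\cdot B|$ is rotation invariant, so it multiplies the spherical harmonics of each degree by a number. None of these numbers vanishes in even degree $l\ge2$, because the right-hand side of (\ref{line}) has a component of every even degree. The even probability distributions of $\pm B$ and $B'$ thus have the same harmonic coefficients, and they coincide.

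Hence $|a\cdot B|$ is distributed as $\rho|\cos\psi|$ with $\rho=|a\times p|$. Since $\nu$ has positive density, $\rho<1$ with positive probability. Averaging over orbits proves the statement in italics.

We can now prove (\ref{main}). The angle $\theta_{12}$ depends only on $U_0$ and $n$, so (\ref{cond}) gives
\[
P\big(|\cos2\theta_{12}|\le x,\ |\cos2\theta_{23}|\le y\big)\ge\av{F(x/\rho)}F(y)\ge F(x)F(y).
\]
For $0<x<1$ and $y>0$ the last step is strict unless $\rho=1$ almost surely. In that case $U$ is real up to column phases, $J=0$, and both steps are equalities. The result compares probabilities of the same event in two ensembles, so it does not depend on the coordinates used for the angles.

\medskip
\noindent{\bf 2.5 The reactor angle}

For $0<\epsilon\le1/4$, every rotation-invariant ensemble satisfies
\begin{equation}
1-\sqrt{1-2\epsilon}\le P(\sin^2\theta_{13}\le\epsilon)\le\sqrt\epsilon .
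\label{reac}
\end{equation}
The bounds are attained at $\sigma=0$ and $\sigma=1$ respectively. To prove this, let $P_\sigma$ be the probability that $w\le\epsilon$ on an orbit.

If $\sigma\le1-2\epsilon$, eq.~(\ref{polar}) gives
\begin{equation}
P_\sigma=\av{1-\sqrt{1-\frac{2\epsilon}{1+\sigma\cos\alpha}}}
\le\frac{2\epsilon}{\sqrt{1-\sigma^2}\,\big[1+\sqrt{1-2\epsilon/(1-\sigma)}\big]} .
\label{cap}
\end{equation}
The inequality uses $1-\sqrt{1-q}=q/(1+\sqrt{1-q})$. The expression being averaged is a series in $(1+\sigma\cos\alpha)^{-1}$ with positive coefficients. Sums of log-convex functions are log-convex, so $P_\sigma$ is log-convex in $\sigma$. It is also even in $\sigma$, and hence non-decreasing on $[0,1-2\epsilon]$.

If $\sigma\ge1-2\epsilon$, put $d=s^2\le\epsilon$ and $n_1^2=(1-n_2^2)\cos^2\beta$, with $\beta$ uniform. Then
\[
P_\sigma=\av{\sqrt{\frac{\epsilon-d\cos^2\beta}{1-d-d\cos^2\beta}}}
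\ge\sqrt\epsilon\,\av{|\sin\beta|}=\frac2\pi\sqrt\epsilon\ge1-\sqrt{1-2\epsilon} .
\]
In the other direction, the Cauchy--Schwarz inequality gives
\begin{equation}
P_\sigma^2\le1-\frac{1-d-\epsilon}{\sqrt{(1-d)(1-2d)}}\le\frac{\epsilon-d/2}{1-3d/2}\le\epsilon .
\label{band}
\end{equation}
The two ranges together prove (\ref{reac}).

\medskip
\noindent{\bf 3. How likely can the observed angles be?}

Following refs.~\cite{HMW,E}, consider the probability $\Pi$ of the region
\[
\sin^2\theta_{13}\le\epsilon,\qquad|\cos2\theta_{12}|\le x,\qquad|\cos2\theta_{23}|\le y .
\]
The $SO(3)$ Haar measure gives $\Pi=\sqrt\epsilon F(x)F(y)$, and the $U(3)$ one gives $\Pi=(2\epsilon-\epsilon^2)xy$. In general two effects compete. By (\ref{atm}) and (\ref{reac}), the orbits that most favour maximal $\theta_{23}$ are those that least favour small $\theta_{13}$.

For $0<\epsilon\le1/25$ and $0<y\le1/\sqrt2$, every rotation-invariant ensemble obeys
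\begin{equation}
\Pi\le\max\big\{\sqrt\epsilon\,F(y),\ P_{\sigma_*}\big\},\qquad\sigma_*=\epsilon+(1-\epsilon)y .
\label{ceil}
\end{equation}
Here $\sigma_*<1-2\epsilon$, so $P_{\sigma_*}$ is given by (\ref{cap}).

To prove this, fix an orbit and drop the solar cut. If $\sigma\le\sigma_*$, then $\Pi\le P_\sigma\le P_{\sigma_*}$. If $\sigma\ge\sigma_*$, eq.~(\ref{cond}) shows that $w\le\epsilon$ implies $r\ge r_\sigma\equiv(\sigma-\epsilon)/(1-\epsilon)\ge y$. Therefore
\[
\Pi\le H(\sigma)\equiv P_\sigma F(y/r_\sigma),\qquad H(\sigma_*)=P_{\sigma_*} .
\]
The Taylor coefficients of the arcsine are non-negative, so both factors of $H$ are log-convex on $[\sigma_*,1-2\epsilon]$. On that interval $H$ is largest at an endpoint.

It remains to treat $\sigma\ge1-2\epsilon$, where $r_\sigma^2\ge1-4d/(1-\epsilon)$. Since $\vartheta/\tan\vartheta$ decreases on $(0,\pi/2)$,
\[
\frac{F(y/r_\sigma)^2}{F(y)^2}\le\frac{1-y^2}{r_\sigma^2-y^2}\le\frac1{1-25d/3}.
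\]
Combining this with (\ref{band}) and $d\le\epsilon\le1/25$ gives
\[
\frac{H^2}{\epsilon F(y)^2}\le\frac{1-25d/2}{(1-3d/2)(1-25d/3)}\le1 ,
\]
which proves (\ref{ceil}). The first entry in (\ref{ceil}) is attained at $s=0$, $a=(0,1,0)$, where $\theta_{12}=\pi/4$ identically.

The cuts of ref.~\cite{E} are $x=y=1/\sqrt2$ and $\sin^22\theta_{13}\le0.15$. On the branch of small $\theta_{13}$ the latter means $\epsilon\simeq0.039$. Eq.~(\ref{cap}) gives $P_{\sigma_*}<0.061$, so the first entry is the larger and
\begin{equation}
\max\Pi=\sqrt\epsilon/2\simeq9.9\% .
\end{equation}
This is the exact maximum over all rotation-invariant ensembles, to be compared with the $4.8\%$ and $6.8\%$ quoted there for two examples.

Present data give $\sin^2\theta_{13}\simeq0.022$, $\sin^2\theta_{12}\simeq0.31$ and $0.4<\sin^2\theta_{23}<0.6$ \cite{nufit}. We therefore also take the tighter cuts $\epsilon=0.025$, $x=0.45$, $y=0.2$. Now $\sqrt\epsilon F(y)\simeq2.03\%$ and $\sigma_*=0.22$, and (\ref{cap}) gives $P_{\sigma_*}<2.61\%$.

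The orbit $\sigma=0$, $a=(1,0,0)$ comes close to this bound. On it,
\[
|\cos2\theta_{23}|\le\frac{w}{1-w},\qquad
|\cos2\theta_{12}|\le\frac{2\sqrt{w(1-2w)}}{1-w}\le2\sqrt w .
\]
The reactor cut then implies the other two, and $\Pi=1-\sqrt{0.95}$. Thus
\begin{equation}
2.53\%<\sup\Pi<2.61\% .
\end{equation}
The $U(3)$ and $SO(3)$ Haar measures give $0.44\%$ and $0.60\%$. The gauge-fixed family cannot exceed $2.03\%$, so the best ensembles lie outside it.

These regions were chosen with the data in view. Their probabilities are not $p$-values, and they do not conflict with the acceptable fits of refs.~\cite{dGM2,BKK}. They do limit what can be gained by changing the measure: for the present cuts, no rotation-invariant treatment of the phases improves on the Haar measure by a factor of six. By (\ref{main}), no such treatment removes the bias towards large mixing either, unless it also removes $CP$ violation from neutrino oscillations.

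\medskip
\noindent{\bf Appendix}

We prove (\ref{rep}). Let $A\ne0$ be any traceless real symmetric $3\times3$ matrix, with $E=\frac12{\rm Tr}A^2$ and $K=\det A$. We show that
\begin{equation}
\av{\log|n^TAn|}=C+\tfrac13\av{\log(E^{3/2}+Z|K|)},
\label{id}
\end{equation}
where $C=\av{\log|n_1^2-n_2^2|}$. This suffices, since $\av{\log(1-w)}$ does not depend on $\xi$.

Write $n=g/|g|$ with $g$ a standard Gaussian vector, and put $Q=g^TAg/2$. Then
\[
\av{e^{i\omega Q}}=\det(1-i\omega A)^{-1/2}=(1+E\omega^2+iK\omega^3)^{-1/2},
\]
on the principal branch. We use $\log|Q|=\int_0^\infty(\cos\omega-\cos\omega Q)\,d\omega/\omega$. The integrals truncated at any upper limit are bounded by $2\big|\log|Q|\big|$, which has finite mean, so we may average under the integral.

Subtract the result for $\sqrt E\,{\rm diag}(1,-1,0)$, which has the same $E$ and has $K=0$. After rescaling $\omega$ we find
\begin{gather*}
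\av{\log|n^TAn|}=C+\tfrac12\log E+L(|K|/E^{3/2}),\\
L(t)=\int_0^\infty\Big[(1+\omega^2)^{-1/2}-{\rm Re}\,(1+\omega^2+it\omega^3)^{-1/2}\Big]\frac{d\omega}\omega .
\end{gather*}
The integrand is non-negative, so the order of integration in the Mellin transform of $L$ may be exchanged. For $0<q<1$, the substitution $v=t\omega^3/(1+\omega^2)$ gives
\begin{align}
\int_0^\infty\frac{L(t)\,dt}{t^{q+1}}
&=\int_0^\infty\frac{\omega^{3q-1}d\omega}{(1+\omega^2)^{q+1/2}}
\int_0^\infty\frac{1-{\rm Re}\,(1+iv)^{-1/2}}{v^{q+1}}\,dv\nonumber\\
&=\frac{\Gamma(\frac{3q}2)\Gamma(\frac{1-q}2)}{2\Gamma(q+\frac12)}\cdot
\frac{-\Gamma(-q)\cos(\frac{\pi q}2)\,\Gamma(q+\frac12)}{\sqrt\pi}
=\frac{\pi}{3q\sin\pi q}\,{\cal M}(q).
\label{mellin}
\end{align}
By the reflection, duplication and triplication formulas,
\begin{equation}
{\cal M}(q)=\frac{3\sqrt\pi\,\Gamma(\frac{3q}2)}{2\Gamma(q)\Gamma(\frac{1+q}2)}
=\frac{\sqrt3}2\Big(\frac{3\sqrt3}2\Big)^q\,
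\frac{\Gamma(\frac q2+\frac13)\Gamma(\frac q2+\frac23)}{\Gamma(\frac q2+\frac12)^2}.
\end{equation}
In particular ${\cal M}(0)=1$ and ${\cal M}(2)=6$.

Malmst\'en's integral for $\log\Gamma$ gives, for $z\ge0$,
\[
\log\frac{\Gamma(z+\frac13)\Gamma(z+\frac23)}{\Gamma(z+\frac12)^2}=\int_0^\infty e^{-zv}\ell(v)\,dv,\qquad
\ell(v)=\frac{(e^{-v/6}-e^{-v/3})^2}{v(1-e^{-v})}.
\]
The function $\ell$ is positive and integrable. Let $Y$ be the sum of the points of a Poisson process of intensity $\ell$ on $(0,\infty)$, so that
\[
\av{e^{-zY}}=\exp\int_0^\infty(e^{-zv}-1)\,\ell(v)\,dv .
\]
Then $Z=(3\sqrt3/2)\,e^{-Y/2}$ is positive and bounded, and $\av{Z^q}={\cal M}(q)$ for all $q\ge0$. This gives $\av{Z^2}=6$.

Finally, $\int_0^\infty t^{-q-1}\log(1+Zt)\,dt=\pi Z^q/(q\sin\pi q)$. By (\ref{mellin}), the continuous functions $L(t)$ and $\frac13\av{\log(1+Zt)}$ have the same Mellin transform for $0<q<1$. They are therefore equal, which proves (\ref{id}).

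\end{document}
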